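\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\mgn}{\overline{\mathcal{M}}_g^n}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Zt}{Z^{\mathrm{tr}}}
\newcommand{\Zk}{\mathbb{Z}/k\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Euler Characteristics of Moduli Spaces of Curves\\ Without Stable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bini and Harer expressed the ordinary Euler characteristics of the moduli spaces $\mgn$ of stable curves by means of a Gaussian integral. We give a short proof of their formula, for all $g$ and $n$ with $2g-2+n>0$, that uses no stable graphs, mapping class groups or symmetric functions. Their formulas for the orbifold Euler characteristic of $\mgn$ and for the ordinary Euler characteristic of $\M_g^n$ come out of the same argument.
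\end{abstract}

\section{Introduction}

The Euler characteristic is one of the few topological invariants of the Deligne--Mumford space $\mgn$ that is known for every $g$ and $n$. It comes in two versions: the orbifold Euler characteristic $\chi$ of the moduli stack, and the ordinary Euler characteristic $e$ of the coarse space. The second is much harder to compute, because every automorphism of every stable curve contributes to it. The main theorem of Bini and Harer \cite{BH} writes the generating function of the numbers $e(\mgn)$ as the logarithm of a Gaussian integral. Its only geometric input is the orbifold Euler characteristic of the spaces $\M_h^s$ of smooth curves. In this paper we prove that theorem without decomposing $\mgn$ by dual graphs.

\paragraph{Related work.}
Harer and Zagier \cite{HZ} computed $\chi(\M_g^n)$, and deduced $e(\M_g)$ and $e(\M_g^1)$ by counting cyclic coverings with roots of unity. Two routes lead from there to $e(\mgn)$. The first is that of \cite{BH}. It attaches a group to each stable graph and applies Brown's formula \cite{Br} to this group. This requires finiteness properties of centralizers and a classification of the elements of finite order by quotient graphs. The resulting sum is then converted into an integral.

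The second route is the one taken in recent computations such as \cite{BCPS}. It starts from the $\mathfrak S_n$-equivariant Euler characteristics of $\M_g^n$, due to Getzler \cite{Ge0,Ge1} for $g\le1$ and to Gorsky \cite{Go} for $g\ge2$. These are inserted into the formula of Getzler and Kapranov for a free modular operad \cite[Theorem 8.13]{GK}, which involves a plethystic exponential and logarithm. For refinements and formulas in fixed genus, see \cite{Di,KS,Co}.

Several of our ingredients are borrowed. The count of coverings goes back to \cite{HZ}, and disconnected coverings already occur in \cite{BH}. The Gaussian variables of Proposition \ref{wick} are those of \cite{GK} and \cite{BH}. Closest in method is the work of Borinsky and Vogtmann \cite{BV} on the moduli space of graphs. They count disconnected objects with an automorphism, and glue them along involutions that commute with it.

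\paragraph{Results.}
We prove the three main formulas of \cite{BH} as Theorems \ref{orb}, \ref{open} and \ref{main}. The last is the formula for $e(\mgn)$. Its statement in the arXiv version of \cite{BH}, whose numbering we follow, needs three corrections, which are listed in Remark \ref{corr}.

The proof evaluates a single Euler integral in two ways. The integral is taken over all stable curves with an automorphism, connected or not. Forgetting the automorphism gives the numbers $e(\mgn)$. Normalizing the curve, and only afterwards dividing by the automorphism, gives the Gaussian integral. The simplification comes from this order. The nodes become an involution of a finite set, so we never form the quotient of a graph or of a nodal curve. Moreover, the coverings that appear need not be connected, so we count all homomorphisms to $\Zk$, with no need to isolate the surjective ones and recombine them by plethysm. We take for granted only the existence of the stacks $\mgn$ and of their gluing maps \cite{DM,Kn}, Riemann's existence theorem, and the elementary properties of $e$.

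\paragraph{Outline.}
Section \ref{sec2} introduces the integral and reduces it to smooth curves. Section \ref{sec3} reads off $\chi(\mgn)$ from the identity automorphism. Section \ref{sec4} treats all automorphisms, first for $\M_g^n$ and then for $\mgn$, and ends with a numerical check.

\section{Stable Curves with an Automorphism}\label{sec2}

All stacks below are separated Deligne--Mumford stacks of finite type over $\mathbb C$, and all points are complex points. On complex varieties $e$ agrees with the Euler characteristic with compact supports. It therefore extends additively to constructible sets, and it is multiplicative for products and finite coverings \cite[\S4.5]{Fu}.

Let $\mathcal X$ be a stack with coarse space $X$, and let $\omega$ be a constructible function on $X$ with values in a commutative $\mathbb Q$-algebra. Put
$$
\int_{\mathcal X}\omega=\sum_t\, t\cdot e\bigl(\{\xi\in X:\ \omega(\xi)/|\Aut(\xi)|=t\}\bigr).
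$$
Thus $\int_{\mathcal X}1=\chi(\mathcal X)$ and $\int_{\mathcal X}|\Aut|=e(\mathcal X)$.

The fibre of a morphism $\pi:\mathcal X\to\mathcal Y$ over a point $\eta$ is the groupoid of pairs $(\xi,\alpha)$, where $\alpha$ is an isomorphism from $\pi(\xi)$ to $\eta$. We need the following standard form of Fubini's theorem (compare \cite{Jo}).

\begin{lemma}\label{fub}
If $\pi$ has finite fibres, then $\int_{\mathcal X}\omega=\int_{\mathcal Y}\pi_*\omega$, where
$$
\pi_*\omega(\eta)=\sum_{(\xi,\alpha)}\frac{\omega(\xi)}{|\Aut(\xi,\alpha)|}
$$
and the sum runs over the isomorphism classes in the fibre over $\eta$.
\end{lemma}

\begin{proof}
Fix $\xi\in X$ over $\eta$. The group $\Aut(\xi)$ acts on the $|\Aut(\eta)|$ possible isomorphisms $\alpha$. The orbits are the classes of pairs $(\xi,\alpha)$, and the stabilizers are their automorphism groups. Hence
$$
\frac{\pi_*\omega(\eta)}{|\Aut(\eta)|}=\sum_{\xi\in X,\ \xi\mapsto\eta}\frac{\omega(\xi)}{|\Aut(\xi)|}.
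$$
Stratify the coarse spaces so that $\omega/|\Aut|$ is constant on each stratum of $X$, and each stratum of $X$ is a finite covering of a stratum of $Y$. The claim follows from the multiplicativity of $e$.
\end{proof}

Usually $\pi$ will forget a choice made from a finite set, and then $\pi_*$ is simply the sum over these choices. Applied to a finite \'etale covering by a manifold, the lemma shows that our $\chi$ is the one used in \cite{HZ,BH}.

\begin{definition}
A \emph{triple} $(C,P,\sigma)$ consists of
\begin{itemize}
\item[{\bf C1)}] a complete curve $C$ with at worst nodes, possibly disconnected or empty;
\item[{\bf C2)}] a finite unordered set $P$ of smooth points, such that each connected component of $C^\circ=C\setminus(P\cup\{\text{nodes}\})$ has negative Euler characteristic;
\item[{\bf C3)}] an automorphism $\sigma$ of $C$ with $\sigma(P)=P$.
\end{itemize}
Isomorphisms of triples must respect $P$ and commute with $\sigma$. The \emph{degree} of a triple is $d=-e(C^\circ)$. A triple is \emph{smooth} if $C$ is smooth, and \emph{transitive} if $\sigma$ has exactly one orbit on the set of connected components of $C$.
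\end{definition}

Condition C2 is stability, so $\sigma$ has finite order. If $C$ is connected of genus $g$ and $|P|=n$, then $d=2g-2+n$. The pairs $(C,P)$ of degree $d$ form a stack, namely a finite disjoint union of quotients of products of the $\mgn$ by finite groups. The triples of degree $d$ form its inertia stack, which we denote by $\mathcal I_d$.

A \emph{weight} is a function $\omega$ on triples that is constructible on each $\mathcal I_d$, is multiplicative under disjoint unions, and equals $1$ on the empty triple. We set
$$
Z(\omega)=\sum_{d\ge0}\lambda^d\int_{\mathcal I_d}\omega ,
$$
and we write $\Zt(\omega)$ for the same sum restricted to transitive triples. The series $\Zt(\omega)$ is divisible by $\lambda$.

\begin{lemma}\label{exp}
For every weight $\omega$ we have $Z(\omega)=\exp\Zt(\omega)$.
\end{lemma}

\begin{proof}
Each triple splits uniquely into transitive pieces. Consider the morphism that sends an ordered list of $q$ transitive triples to their disjoint union. Its image consists of the triples with $q$ pieces, and its fibres are the $q!$ orderings of the pieces. By Lemma \ref{fub}, these triples contribute $\Zt(\omega)^q/q!$ to $Z(\omega)$.
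\end{proof}

We shall compare two weights, which depend on variables $y$ and $p_1,p_2,\ldots$:
$$
u=\begin{cases}y^{|P|}&\text{if $\sigma$ fixes $P$ pointwise,}\\ 0&\text{otherwise,}\end{cases}
\qquad
w=\begin{cases}\prod_\gamma p_{|\gamma|}&\text{if $C$ is smooth,}\\ 0&\text{otherwise.}\end{cases}
$$
Here $\gamma$ runs over the cycles of $\sigma$ on $P$.

For a polynomial $A$ in variables $x_1,x_2,\ldots$, put
$$
\langle A\rangle=\lim_{M\to\infty}\frac1{(2\pi)^{M/2}}\int_{\mathbb R^M}A\,d\mu_M,
\qquad d\mu_M=\exp\Bigl(-\frac12\sum_{r=1}^Mx_r^2\Bigr)dx_1\cdots dx_M .
$$
The limit is attained as soon as all the variables of $A$ are integrated. Power series in $\lambda$ are integrated coefficient by coefficient. The odd moments of $x_r$ vanish and $\langle x_r^{2m}\rangle=(2m-1)!!$. This gives Wick's lemma: $\langle x_{r_1}\cdots x_{r_q}\rangle$ is the number of partitions of $\{1,\ldots,q\}$ into pairs $\{i,j\}$ with $r_i=r_j$.

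\begin{proposition}\label{wick}
Make the substitution
\begin{equation}\label{sub}
p_r=\epsilon_r+\sqrt r\,x_r,\qquad
\epsilon_r=\begin{cases}y&r=1,\\ 1&r\text{ even},\\ 0&r\text{ odd},\ r>1.\end{cases}
\end{equation}
Then
\begin{equation}\label{key}
\exp\Zt(u)=\bigl\langle\exp\Zt(w)\bigr\rangle .
\end{equation}
The same identity holds when both sides are restricted to the triples with $\sigma=\mathrm{id}$.
\end{proposition}

\begin{proof}
By Lemma \ref{exp} it suffices to prove that $Z(u)=\langle Z(w)\rangle$.

Consider the stack of smooth triples $(\widetilde C,S,\sigma)$ of degree $d$ equipped with a permutation $\iota$ of $S$ such that $\iota^2=\mathrm{id}$ and $\iota\sigma=\sigma\iota$. Glue each pair of points exchanged by $\iota$ into a node, and let $P$ be the set of fixed points of $\iota$. This defines a morphism to $\mathcal I_d$, since $C^\circ=\widetilde C\setminus S$. It is an equivalence on the groupoids of points, the inverse being normalization.

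Apply Lemma \ref{fub} to this morphism, and then to the one that forgets $\iota$. We find that $\int_{\mathcal I_d}u$ is the integral over smooth triples of
\begin{equation}\label{inv}
\sum_\iota y^{|\mathrm{Fix}(\iota)|},
\end{equation}
where the sum is over those $\iota$ whose fixed points are all fixed by $\sigma$.

Such an $\iota$ permutes the cycles of $\sigma$ on $S$. It can exchange two given cycles only if they have the same length $r$, and then it can do so in $r$ ways. If it preserves a cycle of length $r$, it acts there as a rotation of order at most two. This is either the half-turn, which requires $r$ even and contributes a factor $1$, or the identity, which is allowed only for $r=1$ and contributes a factor $y$. So \eqref{inv} is a sum over all ways of pairing off some cycles of equal length, with a factor $r$ for each pair and a factor $\epsilon_r$ for each unpaired cycle. By Wick's lemma it equals
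$$
\Bigl\langle\prod_\gamma\bigl(\epsilon_{|\gamma|}+\sqrt{|\gamma|}\,x_{|\gamma|}\bigr)\Bigr\rangle=\bigl\langle w(\widetilde C,S,\sigma)\bigr\rangle .
$$
This proves \eqref{key}. The condition $\sigma=\mathrm{id}$ is compatible with normalization and with disjoint unions, so the same argument proves the last assertion.
\end{proof}

It remains to compute the two series in \eqref{key}.

\section{The Orbifold Euler Characteristic}\label{sec3}

The triples with $\sigma=\mathrm{id}$ already give the first formula of Bini and Harer.

\begin{theorem}\label{orb}
With both sums taken over $g,n\ge0$ such that $2g+n\ge3$,
$$
\exp\Bigl(\sum\chi(\mgn)\lambda^{2g-2+n}\frac{y^n}{n!}\Bigr)
=\Bigl\langle\exp\Bigl(\sum\chi(\M_g^n)\lambda^{2g-2+n}\frac{(y+x_1)^n}{n!}\Bigr)\Bigr\rangle .
$$
\end{theorem}

\begin{proof}
A transitive triple with $\sigma=\mathrm{id}$ is a connected stable curve with $n$ unordered marked points, which can be ordered in $n!$ ways. On such a triple $u=y^n$, and $w=p_1^n$ if the curve is smooth. Now use the last assertion of Proposition \ref{wick}.
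\end{proof}

To recover \cite[Theorem 3.2]{BH}, put $\hbar=\lambda^2$ and $x=\lambda y$, and take $\lambda(y+x_1)$ as the variable of integration.

\section{The Ordinary Euler Characteristic}\label{sec4}

From now on $\sigma$ is arbitrary. We first relate $\Zt(u)$ to the generating function
$$
f(\lambda,y)=\sum_{\substack{g\ge0,\ n\ge1\\ 2g+n\ge3}}e(\mgn)\,\lambda^{2g-2+n}\frac{y^n}{n!}.
$$
The argument is that of Burnside and P\'olya, and it takes the place of Brown's formula.

\begin{lemma}\label{burn}
We have
$$
\Zt(u)=f(\lambda,y)+\sum_{g\ge2}e(\Mb_g)\sum_{m\ge1}\frac{\lambda^{m(2g-2)}}m .
$$
If $u$ is restricted to smooth triples, the same holds with $\M$ in place of $\Mb$ throughout.
\end{lemma}

\begin{proof}
Consider first the connected triples of genus $g$ in which $|P|=n$ and $\sigma$ fixes $P$ pointwise. Order $P$ and then forget $\sigma$. The fibre over a point of $\mgn$ is the set of its automorphisms, and $\int_{\mgn}|\Aut|=e(\mgn)$. Hence these triples contribute $e(\mgn)\lambda^{2g-2+n}y^n/n!$. This accounts for $f$ and for the terms with $m=1$.

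Now let $C$ have $m\ge2$ connected components of genus $g$, permuted cyclically. Then $\sigma$ has no fixed points, so $u=0$ unless $P=\emptyset$. Choose a component $C_0$, in one of $m$ ways. The triple with this choice is equivalent to the connected triple $(C_0,\emptyset,\tau)$, where $\tau=\sigma^m$. Indeed, the maps $\sigma^j$ identify $C$ with $C_0\times\{0,\ldots,m-1\}$, and $\sigma$ moves each copy to the next by the identity and the last copy to the first by $\tau$. By the connected case, these triples contribute $e(\Mb_g)\lambda^{m(2g-2)}/m$. Both steps apply unchanged to smooth curves.
\end{proof}

\subsection{Smooth Curves}

Let $\phi$ and $\mu$ be the functions of Euler and M\"obius, and write $(a,k)$ for the greatest common divisor, so that $(0,k)=k$. For divisors $l$ and $\delta$ of $k$, and a root of unity $\zeta$ of order $\delta$, put
\begin{equation}\label{c}
c(k,l,\delta)=\sum_{\substack{a\in\Zk\\ (a,k)=l}}\zeta^a=\frac{\phi(k/l)}{\phi(\delta')}\,\mu(\delta'),
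\qquad \delta'=\frac{\delta}{(\delta,l)} .
\end{equation}
To see the second equality, write $a=lb$ with $b$ a unit modulo $k/l$. Since $\zeta^l$ has order $\delta'$, the $\phi(k/l)$ terms run equally often through the primitive $\delta'$-th roots of unity, whose sum is $\mu(\delta')$.

Write $[\ \cdot\ ]_+$ for the part of positive degree in $\lambda$, and define
\begin{align}
V_p(k,\delta)&=\sum_{r|k}c(k,r,\delta)\,p_r\lambda^k+\sum_{m|k,\ m<k}c(k,m,\delta)\lambda^{k-m},\label{Vp}\\
Q_p&=\sum_{k\ge1}\ \sum_{\substack{h,s\ge0\\ 2h+s\ge3}}
\Bigl[\chi(\M_h^s)\,(k\lambda^k)^{2h-2}\sum_{\delta|k}\phi(\delta)\frac{V_p(k,\delta)^s}{s!}\Bigr]_+ .\label{Qp}
\end{align}

\begin{proposition}\label{cov}
Each power of $\lambda$ occurs in only finitely many terms of \eqref{Qp}, and $\Zt(w)=Q_p$.
\end{proposition}

\begin{proof}
Let $(C,P,\sigma)$ be smooth and transitive, and let $k$ be the order of $\sigma$. A power of $\sigma$ that is the identity on one component is the identity on all of them. So $\Zk$ acts freely outside a finite set. The quotient $Y$ is a smooth connected curve, say of genus $h$. Let $B=\{b_1,\ldots,b_s\}\subset Y$ be the union of the branch locus and the image of $P$. The triple determines
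\begin{itemize}
\item[i)] a principal $\Zk$-covering of $Y\setminus B$, not necessarily connected, with monodromy $a_i\in\Zk$ around $b_i$;
\item[ii)] a set $J\subset\{1,\ldots,s\}$ containing every $i$ with $a_i=0$, namely the set of $i$ such that $b_i$ lies under $P$.
\end{itemize}
Conversely, by Riemann's existence theorem, any data i) and ii) on $(Y,B)$ come from a unique $(C,P,\sigma)$, possibly unstable, in which $\sigma$ is the action of $1\in\Zk$. The points over $b_i$ form one cycle of length $(a_i,k)$. Therefore
\begin{equation}\label{rh}
d=k(2h-2+s)-\sum_{i\notin J}(a_i,k),\qquad w=\prod_{i\in J}p_{(a_i,k)} .
\end{equation}
The components of $C^\circ$ are isomorphic to one another, so C2 holds exactly when $d>0$. In that case $2h+s\ge3$.

The quotient construction works in families, because near any point the stabilizer acts by rotations of a fibre coordinate. Thus $k$, $h$ and $s$ are locally constant, and they take finitely many values in each degree. Fix them. The triples with an ordering of $B$ then map to $\M_h^s$, and each fibre is the groupoid of data i), ii) with $d>0$.

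Every principal covering in i) has $k$ automorphisms, and the isomorphism classes are the homomorphisms $H_1(Y\setminus B)\to\Zk$. The group $H_1(Y\setminus B)$ is generated by $2h$ classes together with the loops around the $b_i$, subject only to the relation that these loops add up to zero. So there are $k^{2h}$ classes for each $(a_1,\ldots,a_s)$ with sum zero, and none otherwise. To sum over $J$, put
$$
v(0)=p_k\lambda^k,\qquad v(a)=p_{(a,k)}\lambda^k+\lambda^{k-(a,k)}\quad(a\ne0).
$$
By Lemma \ref{fub} and \eqref{rh}, the triples with invariants $k,h,s$ contribute
\begin{equation}\label{khs}
\Bigl[\frac{\chi(\M_h^s)}{s!}\,k^{2h-1}\lambda^{k(2h-2)}\sum_{a_1+\cdots+a_s=0}v(a_1)\cdots v(a_s)\Bigr]_+
\end{equation}
to $\Zt(w)$. Finally, orthogonality of characters and \eqref{c} give
$$
\sum_{a_1+\cdots+a_s=0}v(a_1)\cdots v(a_s)
=\frac1k\sum_{\zeta^k=1}\Bigl(\sum_{a\in\Zk}\zeta^av(a)\Bigr)^s
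=\frac1k\sum_{\delta|k}\phi(\delta)V_p(k,\delta)^s .
$$
Hence \eqref{khs} is the term of \eqref{Qp} indexed by $k,h,s$.
\end{proof}

Extracting one coefficient gives \cite[Theorem 4.3]{BH}.

\begin{theorem}\label{open}
If $g,n\ge0$ and $2g-1+n>0$, then
$$
e(\M_g^{n+1})=\sum\phi(k)\,k^{2h-2}\,\frac{\chi(\M_h^{n+1+j})}{j!}
\sum_{\delta|k}\mu(\delta)\,c(k,1,\delta)^n\prod_{i=1}^jc(k,m_i,\delta).
$$
The outer sum is over $k\ge1$, $h\ge0$, $j\ge0$ and sequences $m_1,\ldots,m_j$ of divisors of $k$, smaller than $k$, such that
$$
2g-1+n=k(2h-1+n+j)-m_1-\cdots-m_j .
$$
\end{theorem}

\begin{proof}
Set $p_1=y$ and $p_r=0$ for $r>1$. Then $w$ is the restriction of $u$ to smooth triples. Compare the coefficients of $\lambda^{2g-1+n}y^{n+1}/(n+1)!$ in Lemma \ref{burn} and Proposition \ref{cov}, and use $\phi(\delta)c(k,1,\delta)=\phi(k)\mu(\delta)$.
\end{proof}

\subsection{Stable Curves}

We can now state the main theorem, \cite[Theorem 4.5]{BH}. Let $T(k,\delta)$ be $k/2$ if $k$ is even and $\delta\le2$, and zero otherwise. Put
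\begin{align*}
V(k,\delta)&=c(k,1,\delta)\lambda^ky+\sum_{m|k,\ m<k}c(k,m,\delta)\lambda^{k-m}\\
&\qquad+T(k,\delta)\lambda^k+\sum_{r|k}c(k,r,\delta)\sqrt r\,x_r\lambda^k,\\
Q&=\sum_{k\ge1}\ \sum_{\substack{h,s\ge0\\ 2h+s\ge3}}
\Bigl[\chi(\M_h^s)\,(k\lambda^k)^{2h-2}\sum_{\delta|k}\phi(\delta)\frac{V(k,\delta)^s}{s!}\Bigr]_+ .
\end{align*}

\begin{theorem}\label{main}
As formal power series in $\lambda$,
\begin{multline}\label{final}
f(\lambda,y)+\sum_{g\ge2}\Bigl(\sum_{h|(g-1)}\frac h{g-1}\,e(\Mb_{h+1})\Bigr)\lambda^{2g-2}\\
=\log\Bigl\{\lim_{M\to\infty}\frac1{(2\pi)^{M/2}}\int_{\mathbb R^M}\exp(Q)\,d\mu_M\Bigr\}.
\end{multline}
\end{theorem}

The formula gives $e(\mgn)$ directly for $n\ge1$, and $e(\Mb_g)$ by induction on $g$.

\begin{remark}\label{corr}
Apart from making the ranges of summation explicit, Theorem \ref{main} differs from the statement printed in \cite{BH} in three places. Each change agrees with the proof given there.
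\begin{itemize}
\item[i)] The factor $\sqrt r$ is missing from the printed $V(k,\delta)$, although it appears in \cite[\S4.2.3]{BH}. Example \ref{ex} shows that it is needed.
\item[ii)] The printed $Q$ is not truncated to positive degree. It then contains, among others, a term $(1+\sqrt k\,x_k)/(2k)$ of degree zero for every even $k$. These terms come from unstable curves, which are excluded in \cite[Proposition 4.7]{BH}.
\item[iii)] The printed left-hand side omits the factors $h/(g-1)$, and subtracts $e(\Mb_g)$ as if $f$ contained the terms with $n=0$. The sum over $g$ in \eqref{final} equals $-\sum_ge(\Mb_g)\log(1-\lambda^{2g-2})$, which is the form used at the end of \cite[\S4.2.3]{BH}.
\end{itemize}
\end{remark}

\subsubsection{Proof of the Main Theorem}

By \eqref{c}, the sum of $c(k,r,\delta)$ over the even divisors $r$ of $k$ is the sum of $\zeta^a$ over those $a$ for which $(a,k)$ is even. This sum is empty if $k$ is odd, and is $1+\zeta^2+\cdots+\zeta^{k-2}$ if $k$ is even. In both cases it equals $T(k,\delta)$. Hence the substitution \eqref{sub} turns $V_p$ into $V$, and $Q_p$ into $Q$. Propositions \ref{wick} and \ref{cov} now give
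$$
\Zt(u)=\log\bigl\langle\exp\Zt(w)\bigr\rangle=\log\langle\exp Q\rangle .
$$
By Lemma \ref{burn}, $\Zt(u)=f+\sum_{h,m\ge1}e(\Mb_{h+1})\lambda^{2hm}/m$. Collecting the terms with $hm=g-1$ yields the left-hand side of \eqref{final}. \qed

\begin{example}\label{ex}
Write $Q_p=Q_1\lambda+Q_2\lambda^2+\cdots$. With the values of $\chi(\M_h^s)$ from \cite{HZ}, formula \eqref{khs} gives the contributions to $Q_1$ shown in Table 1.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
$k=1$&$k=2$&$k=3$&$k=4$&$k=6$\\ \hline
$\frac16p_1^3-\frac1{12}p_1$&$\frac12p_1p_2-\frac1{12}p_1$&$\frac13p_3+\frac13p_1$&$\frac12p_1$&$\frac13p_1$
\end{tabular}

\smallskip
{\sc Table 1: Contributions to $Q_1$ from automorphisms of order $k$}
\end{center}

Adding these, and doing the same in degree two, we get
\begin{align*}
Q_1&=\frac{p_1^3}6+\frac{p_1p_2}2+\frac{p_3}3+p_1,\\
Q_2&=-\frac{p_1^4}{24}+\frac{p_1^2p_2}4-\frac{p_2^2}8+\frac{2p_1p_3}3+\frac{p_4}4
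+\frac{p_2^3}{12}+\frac{p_2p_4}4+\frac{p_6}6+\frac{p_1^2}2+p_2+1 .
\end{align*}
After the substitution \eqref{sub}, the coefficient of $\lambda$ in $\log\langle\exp Q\rangle$ is $\langle Q_1\rangle=y^3/6+2y$. The coefficient of $\lambda^2$ is
\begin{align*}
\langle Q_2\rangle+\frac{\langle Q_1^2\rangle-\langle Q_1\rangle^2}2
&=\Bigl(-\frac{y^4}{24}+\frac{y^2}2+\frac72\Bigr)+\Bigl(\frac{y^4}8+\frac{3y^2}2+\frac52\Bigr)\\
&=\frac{y^4}{12}+2y^2+6 .
\end{align*}
We recover the known values $e(\Mb_0^3)=1$, $e(\Mb_1^1)=2$, $e(\Mb_0^4)=2$, $e(\Mb_1^2)=4$ and $e(\Mb_2)=6$. Without the factor $\sqrt r$, the same computation would give $15/4$ for $e(\Mb_1^2)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCPS} J. Bergstr\"om, S. Canning, D. Petersen, J. Schmitt, \emph{Motivic Euler characteristics of moduli spaces of curves}, arXiv:2610.09694.

\bibitem{BH} G. Bini, J. Harer, \emph{Euler characteristics of moduli spaces of curves}, arXiv:math/0506083; J. Eur. Math. Soc. 13 (2011), 487--512.

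\bibitem{BV} M. Borinsky, K. Vogtmann, \emph{The Euler characteristic of the moduli space of graphs}, arXiv:2301.01121.

\bibitem{Br} K. S. Brown, \emph{Complete Euler characteristics and fixed-point theory}, J. Pure Appl. Algebra 24 (1982), 103--121.

\bibitem{Co} G. Cotti, \emph{Heavy--light wall crossings and motivic asymptotics of moduli spaces of curves. Part I: Stabilization graphs and Euler characteristics}, arXiv:2611.06862.

\bibitem{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{Di} A. Diaconu, \emph{Equivariant Euler characteristics of $\Mb_{g,n}$}, arXiv:1803.08349.

\bibitem{Fu} W. Fulton, \emph{Introduction to Toric Varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem{Ge0} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann surfaces}, in: The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995, 199--230.

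\bibitem{Ge1} E. Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999), 175--203.

\bibitem{GK} E. Getzler, M. M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998), 65--126.

\bibitem{Go} E. Gorsky, \emph{The equivariant Euler characteristic of moduli spaces of curves}, Adv. Math. 250 (2014), 588--595.

\bibitem{HZ} J. Harer, D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. 85 (1986), 457--485.

\bibitem{Jo} D. Joyce, \emph{Constructible functions on Artin stacks}, J. London Math. Soc. 74 (2006), 583--606.

\bibitem{KS} S. Kannan, T. D. Song, \emph{Graph enumeration for moduli spaces of curves and maps}, arXiv:2509.18298.

\bibitem{Kn} F. F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. 52 (1983), 161--199.

\end{thebibliography}

\end{document}
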